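\documentclass[conference,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\sem}[1]{\llbracket#1\rrbracket}
\newcommand{\es}[2]{[#1{\leftarrow}#2]}
\newcommand{\arr}{\multimap}
\newcommand{\m}{\mathsf{m}}
\newcommand{\e}{\mathsf{e}}
\newcommand{\p}{\mathsf{p}}
\newcommand{\pw}{\mathsf{p}_{\mathsf{w}}}
\newcommand{\nf}{\mathsf{nf}}
\newcommand{\Id}{\mathsf{I}}
\newcommand{\G}{\mathsf{G}}
\newcommand{\zero}{\mathbf{0}}
\newcommand{\many}{\mathsf{many}}
\newcommand{\ES}{\mathsf{es}}
\newcommand{\lab}{\mathsf{lab}}
\newcommand{\dep}{\mathsf{dep}}
\newcommand{\wt}{\mathsf{wt}}
\newcommand{\dn}{{\downarrow}}

\begin{document}
\title{Exact Bounds from Composable Types\\ for Strong Call-by-Value}
\author{Claude}
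\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper determines how much the composable types of two terms say about the cost of applying one to the other. In de Carvalho's approach, adapted to strong call-by-value by Accattoli, Guerrieri, and Leberle, they only give an upper bound. Exactness is recovered from types that need not compose, by means of infinitely many ground types and of type substitutions.

We put labels on arrows instead, and obtain exact bounds from composable types alone. The number of labels that do not reach the result gives the number of steps. Their nesting depth gives the least number of parallel steps of any evaluation. The two terms need not be normal.

We then settle what can be done with fewer labels. With $k\ge2$ labels, composable types locate the number of steps between some $W$ and $W^{1+1/k}$, up to logarithmic factors, and this exponent is optimal. Without labels the uncertainty is exponential, with base exactly $3$. Even then, the least height of a composable type is exactly the parallel time needed to reach a value.
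\end{abstract}

\section{Introduction}

In relational semantics, the interpretation of an application $tu$ is computed from the \emph{composable types} of $t$ and $u$: the types $M\arr N$ of $t$ such that $M$ is a type of $u$. We study what these types reveal about the strong call-by-value (CbV) evaluation of $tu$.

\subsection{Semantic Bounds}

\paragraph*{The Known Bounds}
De Carvalho showed how to measure evaluation in relational semantics, presented as a system of multi types \cite{dC}. With Pagani and Tortora de Falco he extended the method to linear logic \cite{CPT}. Accattoli, Guerrieri, and Leberle \cite{AGL} carried it over to Ehrhard's CbV types \cite{Ehr} and to the external strategy of the value substitution calculus. The qualitative part of their work appeared in \cite{AGL23}. They distinguish bounds from derivations (kind 1), size bounds from types (kind 2), and bounds from composable types (kind 3).

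Let $\m(tu)$ be the number of multiplicative steps of the external strategy, which is a reasonable time cost model \cite{ACS}. The exact bound of kind 3 in \cite{AGL} says that, for closed normal $t$ and $u$ such that $tu$ normalizes,
\begin{equation}\label{eq:old}
2\,\m(tu)+|\nf(tu)|=\min\,(|A|+|O|+1).
\end{equation}
The minimum ranges over the types $[A]$ of $t$ and $O$ of $u$, built on infinitely many ground types, that \emph{become} composable after a substitution.

\paragraph*{What Is Missing}
The types that attain \eqref{eq:old} do not compose in general, and for types that do compose \cite{AGL} only proves an inequality. The same is true of Accattoli's later account for call-by-name \cite{Acc}, which also points out that the method is confined to normal terms. Both papers observe that the size of the smallest composable type is not exact. This leaves open whether some other measure of composable types is exact, and, if not, how accurate such a measure can be.

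\subsection{Labels on Arrows}

\paragraph*{Contributions for Exact Bounds}
We keep one ground type and let every arrow carry one of $k$ labels. The typing rules put no constraint on labels, and terms carry none. A label of a composable type is \emph{hidden} if it does not occur in the type of the result. We prove (Theorem~\ref{thm:exact}):
\begin{itemize}
\item \emph{Sequential time}: for $k=\infty$, the number of steps is the largest number of hidden labels in a unitary composable type.
\item \emph{Parallel time}: for $k\ge2$, the least number of parallel steps to normal form, over \emph{all} evaluations, is the largest nesting depth of hidden labels.
\end{itemize}
These formulas involve neither substitutions nor the size of the normal form. They apply to all closed terms. If $t$ and $u$ are not normal, they give the least cost that remains after evaluating $t$ and $u$ separately. If $t$ and $u$ are normal, the labelled types that we need can be computed from the pairs attaining \eqref{eq:old} (Proposition~\ref{prop:ground}). So we extract more from the model of \cite{AGL} without assuming more.

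\paragraph*{Contributions for Optimality}
Infinitely many labels are necessary for an exact count, and we find the best accuracy available for each $k$.
\begin{center}
\begin{tabular}{l|l|l}
Labels & Sequential time & Parallel time\\ \hline
$k=1$ & exponential gap, base $3$ (Thm.~\ref{thm:three}) & exact for reaching a value, not a normal form (Thm.~\ref{thm:height})\\
$2\le k<\infty$ & exponent $1+1/k$ (Thms.~\ref{thm:upper}, \ref{thm:lower}) & exact\\
$k=\infty$ & exact & exact
\end{tabular}
\end{center}
The negative results apply to every function of the set of composable types, computable or not. The first row concerns the unlabelled system of \cite{AGL}. The second row is tight up to logarithmic factors, which we do not determine.

\paragraph*{Related Work}
Labelled arrows are standard in flow analysis \cite{NNH}, and giving names to redexes goes back to L\'evy \cite{Lev}. Multi types with coloured arrows are used for the checkers calculus \cite{ALMV,LMMV}. There, terms are coloured too, and steps are recorded by a counter in the judgment. The separation of steps from the size of the result is obtained at the level of derivations in \cite{AGK}. That a parallel step lowers the height of the types of redexes is Turing's normalization argument \cite{Gan}, used for intersection types in \cite{KMTW}. Exponentially large multi types also appear in \cite{ADV}. We are not aware of earlier exact bounds from composable types alone, nor of results on their optimal accuracy.

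\paragraph*{Proofs}
All new statements are proved in the Appendix.

\section{Value Substitution Calculus}

We use the calculus of Accattoli and Paolini \cite{AP}, in the version of \cite{AGL}. Terms and substitution contexts are
\[
t,u,s::=x\mid\lambda x.t\mid tu\mid t\es xu
\qquad\qquad
L::=\langle\cdot\rangle\mid L\es xt .
\]
A \emph{value} $v$ is an abstraction, and an \emph{answer} is a term $L\langle v\rangle$. The size $|t|$ counts abstractions and applications, and $\Id=\lambda x.x$. The multiplicative and exponential rules apply in every context:
\[
L\langle\lambda x.t\rangle u\to_\m L\langle t\es xu\rangle
\qquad\qquad
t\es x{L\langle v\rangle}\to_\e L\langle t\{x{\leftarrow}v\}\rangle .
\]
Their union $\to$ is confluent, and $\to_\e$ terminates \cite{AP}.

\paragraph*{The External Strategy}
A step is \emph{external} if it takes place in a context $\mathcal X\langle\mathcal O\rangle$, where
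\begin{align*}
\mathcal O&::=\langle\cdot\rangle\mid\mathcal Ot\mid t\mathcal O\mid\mathcal O\es xt\mid t\es x{\mathcal O}
& r&::=x\mid rt\mid r\es x{r'}\\
\mathcal X&::=\langle\cdot\rangle\mid\lambda x.\mathcal X\mid t\es x{\mathcal R}\mid\mathcal X\es xr\mid\mathcal R
&\mathcal R&::=r\mathcal X\mid\mathcal Rt\mid\mathcal R\es xr\mid r\es x{\mathcal R}.
\end{align*}
We need two facts from \cite{AGL}. A term is normal exactly when it has no external step. If $s$ has a normal form $\nf(s)$, then all maximal external evaluations of $s$ reach it, with the same number $\m(s)$ of multiplicative steps.

\paragraph*{Parallel Time}
Multiplicative steps neither copy nor erase sub-terms. Hence any set of $\m$-redexes of $s$ can be contracted, say innermost first, and we write $s\Rightarrow s'$ for the outcome. A \emph{round} is a step $\Rightarrow$ followed by any number of $\e$-steps. The \emph{parallel time} $\p(s)$ is the least $n$ such that
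\[
s\to_\e^*(\Rightarrow\to_\e^*)^n\,\nf(s).
\]
For closed $s$, the \emph{weak parallel time} $\pw(s)$ is defined likewise, with an arbitrary value in place of $\nf(s)$. We set $\min\emptyset=\infty$. Rounds measure the depth of redex creation, and we do not claim that they form a machine cost model.

\paragraph*{The Cost of an Application}
A semantics cannot detect steps internal to $t$ or to $u$. We therefore set
\[
\m(t,u)=\min\{\m(t'u')\mid t\to^*t',\ u\to^*u'\},
\]
and define $\p(t,u)$ and $\pw(t,u)$ in the same way. For normal $t$ and $u$, these are $\m(tu)$, $\p(tu)$, and $\pw(tu)$.

\section{Labelled Multi Types by Value}\label{sect:types}

\paragraph*{Types and Rules}
Fix $1\le k\le\infty$. The \emph{labels} $\ell$ are the natural numbers below $k$. Linear types and multi types are
\[
A,P::=\G\mid M\arr^\ell N\qquad\qquad M,N,O::=[A_1,\dots,A_n]\quad(n\ge0).
\]
Multi types are multisets, with sum $\uplus$ and empty multiset $\zero$. Two of them are \emph{comparable} if one is included in the other. The arrow $M\arr^\ell N$ has \emph{source} $M$, \emph{target} $N$, and \emph{label} $\ell$. The size $|\cdot|$ of a type is its number of arrows. Its height is given by $h(\G)=h(\zero)=0$ and $h(M\arr^\ell N)=1+\max(h(M),h(N))$, taking the maximum over the elements of a multi type.

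Contexts $\Gamma$ assign multi types to variables, almost all of them $\zero$, and are added pointwise. The rules follow. In $\many$, the term $w$ is a variable or an abstraction, and $I$ is finite and may be empty.
\[
\frac{}{x:[A]\vdash x:A}\,\mathsf{ax}\qquad
\frac{\Gamma,x:M\vdash t:N}{\Gamma\vdash\lambda x.t:M\arr^\ell N}\,\lambda\qquad
\frac{(\Gamma_i\vdash w:A_i)_{i\in I}}{\biguplus_i\Gamma_i\vdash w:[A_i]_{i\in I}}\,\many
\]
\[
\frac{\Gamma\vdash t:[M\arr^\ell N]\quad\Delta\vdash u:M}{\Gamma\uplus\Delta\vdash tu:N}\,@\qquad
\frac{\Gamma,x:M\vdash t:N\quad\Delta\vdash u:M}{\Gamma\uplus\Delta\vdash t\es xu:N}\,\ES
\]
We call $M\arr^\ell N$ the \emph{arrow} of the rules $\lambda$ and $@$. The size $|\Phi|$ of a derivation counts these two rules. For closed $t$ we put $\sem t=\{N\mid{}\vdash t:N\}$. This set is invariant under reduction (Appendix~\ref{app:types}).

The multi types \emph{occurring} in $M$ are $M$ itself and, recursively, those occurring in the sources and targets of its elements. The linear types occurring in $M$ are their elements. A type occurs in a derivation if it occurs in the right-hand multi type of one of its judgments.

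\paragraph*{Shrinking Types}
The type $\G$ is both \emph{left} and \emph{right}. An arrow is right if its source is left and its target is right. It is left if its source is right and its target is left. A left multi type is a multiset of left types, and a right multi type is a non-empty multiset of right types. We obtain the \emph{unitary} right types by requiring, throughout this definition, that right multi types be singletons. A derivation of $\vdash s:N$ is \emph{shrinking} if $N$ is right, and \emph{unitary} if $N$ is unitary right.

For $k=1$ this is the system of \cite{AGL}. Labels can be erased, or all set to $0$, so the following results hold for every $k$.

\begin{theorem}[Bounds of kind 1 and 2, \cite{AGL}]\label{thm:known}
Let $s$ be closed. If $s$ has a shrinking derivation then it has a normal form. If $s$ has a normal form then:
\begin{enumerate}
\item every shrinking derivation $\Phi$ of $s$ has $|\Phi|\ge2\m(s)+|\nf(s)|$, with equality if $\Phi$ is unitary;
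\item every right $N\in\sem s$ has $|N|\ge|\nf(s)|$, with equality for some unitary right $N\in\sem s$.
\end{enumerate}
\end{theorem}

\paragraph*{Naming the Steps}
Our main tool gives a name to each step and describes how the named arrows fit together. We use auxiliary labels $\nu_1,\nu_2,\dots$, called \emph{names}. A \emph{painting} $\rho$ replaces each $\nu_i$ by an ordinary label $\rho(i)$. It maps derivations to derivations.

\begin{lemma}[Step types]\label{l:names}
Let $s$ be closed, $\Phi$ a unitary derivation of $\vdash s:N$, and $m=\m(s)$. Then $\Phi$ is a painting of a derivation $\Psi$ of $\vdash s:N$ with names $\nu_1,\dots,\nu_m$ such that:
\begin{enumerate}
\item \emph{Steps}: exactly one $\lambda$ rule and one $@$ rule have label $\nu_i$. They have the same arrow $A_i$, called a \emph{step type}. Its source and target contain only names $\nu_j$ with $j>i$. Any other linear type occurring in $\Psi$ occurs in $N$.
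\item \emph{Nesting}: no multi type occurring in $\Psi$ has $A_i$ twice as an element, and any two that have $A_i$ as an element are comparable.
\item \emph{Remainder}: in each multi type occurring in $\Psi$, the elements that are not step types have total size at most $|N|^2$.
\end{enumerate}
\end{lemma}

Nesting reflects the way a value flows: its uses get split among several positions, and are never merged again.

\section{Exact Bounds of Kind 3}\label{sect:exact}

\begin{definition}[Composable types]
For closed $t$ and $u$, let
\[
U_k(t,u)=\{M\arr^\ell N\mid[M\arr^\ell N]\in\sem t,\ M\in\sem u,\ N\text{ is right}\}.
\]
An element $P$ of this set is \emph{unitary} if its target is. A label is \emph{hidden} for $P$ if it does not occur in the target of $P$, and an arrow is hidden if its label is.
\end{definition}

Let $\lab(P)$ be the number of distinct hidden labels occurring in $P$. Let $\dep(P)$ be the greatest length of a sequence of hidden arrows that starts with $P$ and in which each further arrow is an element of the source or target of the preceding one. It is $0$ if $P$ is not hidden.

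\begin{theorem}[Exact bounds from composable types]\label{thm:exact}
Let $t$ and $u$ be closed terms. Then $tu$ has a normal form if and only if $U_k(t,u)\ne\emptyset$. In that case:
\begin{enumerate}
\item \emph{Sequential time}: $\m(t,u)=\max\{\lab(P)\mid P\in U_\infty(t,u)\text{ is unitary}\}$.
\item \emph{Parallel time}: $\p(t,u)=\max\{\dep(P)\mid P\in U_k(t,u)\}$ for every $k\ge2$.
\end{enumerate}
\end{theorem}

The formulas are maxima because identifying labels yields another composable type, which carries less information. By Theorem~\ref{thm:known}, the same set also gives $|\nf(tu)|$, as the least size of a target.

\paragraph*{Key Example}
Let $\delta=\lambda x.xx$. The term $\delta\Id$ is used in \cite{AGL} to show that the size of composable types is not exact. With $B=[\G]\arr^0[\G]$, its composable types with target $[B]$ are
\[
\bigl[\,[B]\arr^b[B],\ B\,\bigr]\arr^a[B]
\]
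for arbitrary labels $a$ and $b$. For $a=1$ and $b=2$ there are two hidden labels, one nested in the other. They stand for the two multiplicative steps of $\delta\Id\to^*\Id\Id\to^*\Id$, of which the first creates the second.

\paragraph*{Labels from Ground Types}
Consider the unlabelled system with ground types $\G_0,\G_1,\dots$ used for \eqref{eq:old}. Call $(A,O)$ a \emph{candidate} if $\vdash t:[A]$ and $\vdash u:O$ in that system, and some substitution $\sigma$ of types over $\G$ for the $\G_i$ gives $\sigma(A)$ the source $\sigma(O)$ and a right target. A candidate is \emph{optimal} if it minimizes $|A|+|O|$.

\begin{proposition}[Recovering the labels]\label{prop:ground}
Let $t$ and $u$ be closed and normal, and let $P$ be a labelled arrow with a unitary right target. Then $P\in U_k(t,u)$ if and only if $P$ and its source arise from an optimal candidate $(A,O)$ by labelling the arrows of $A$ and $O$ in any way, and then substituting labelled types for the $\G_i$.
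\end{proposition}

Both maxima in Theorem~\ref{thm:exact} are attained by unitary types. Thus the optimal candidates of \eqref{eq:old} determine $\m(tu)$ and $\p(tu)$.

\section{Bounds with Finitely Many Labels}\label{sect:finite}

For finite $k$ we cannot count steps by counting labels. The nesting property offers a replacement, since incomparable multi types never share a step.

\begin{definition}[Weight]
Consider the families of pairwise incomparable multi types occurring in $[P]$. The \emph{weight} $\wt(P)$ is the largest total number of hidden elements in such a family, counted with multiplicity.
\end{definition}

\begin{theorem}[Polynomial bounds from $k$ labels]\label{thm:upper}
Let $2\le k<\infty$, let $t$ and $u$ be closed terms such that $tu$ has a normal form, and let $W$ be the largest weight of a unitary $P\in U_k(t,u)$. Then
\[
W\le\m(t,u)\le c_k\,W^{1+1/k}(\log_2 2W)^{k+1},
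\]
where $c_k$ depends only on $k$. Moreover, $W=\m(t,u)$ if $k>\m(t,u)$.
\end{theorem}

So one bit per arrow is enough for composable types to measure time up to a polynomial. For the second inequality we have to paint the steps so that many multi types become incomparable. Large multi types are separated by the frequencies of the labels of their elements, and small ones by the labels found further down. The difficulty is that the step types share their sub-types, so that these choices interfere.

No other way of reading $U_k(t,u)$ achieves a better exponent.

\begin{theorem}[Optimality of the exponent]\label{thm:lower}
Let $2\le k<\infty$. There is $c'_k>0$ such that, for infinitely many $n$, some closed normal terms $t$ and $t'$ satisfy
\[
U_k(t,\Id)=U_k(t',\Id),\qquad\m(t'\Id)=n,\qquad\m(t\Id)\ge c'_k\,\frac{n^{1+1/k}}{(\log n)^{1/k}} .
\]
\end{theorem}

Both normal forms have size $1$ in this construction, so the same gap affects the left-hand side of \eqref{eq:old}.

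\section{Bounds without Labels}\label{sect:plain}

We now take $k=1$ and omit the label.

\paragraph*{Sequential Time}
Composable types also bound the number of steps from below. The two bounds are exponentially far apart, and this cannot be avoided.

\begin{theorem}[Optimal lax bounds]\label{thm:three}\hfill
\begin{enumerate}
\item \emph{Bounds}: for closed $t$ and $u$, every unitary $P\in U_1(t,u)$ with target $N$ satisfies
\[
\log_3\bigl(|P|/|N|^2\bigr)\le\m(t,u)\le|P| .
\]
\item \emph{Optimality}: for every $n\ge1$ there are closed normal $t_n$ and $u_n$ such that
\[
U_1(t_n,\Id)=U_1(t_n,u_n),\qquad\m(t_n\Id)=n+1,\qquad\m(t_nu_n)=(3^n+2n+3)/4 .
\]
This set contains a unitary $P$ of size $(3^n+3)/2$ whose target has size $1$.
\end{enumerate}
\end{theorem}

On one and the same set of types, the lower bound is thus reached up to an additive constant, and the upper bound up to a factor $2$. The example works with any number of ground types. Adding ground types is therefore no substitute for labels.

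\paragraph*{Parallel Time}
Minimal composable types do give an exact bound if we minimize their height instead of their size.

\begin{theorem}[Exact bounds from minimal height]\label{thm:height}
Let $t$ and $u$ be closed.
\begin{enumerate}
\item \emph{Weak}: $\pw(t,u)=\min\{h(M\arr N)\mid[M\arr N]\in\sem t,\ M\in\sem u\}$.
\item \emph{Strong}: every unitary $P\in U_1(t,u)$ with target $N$ satisfies $h(P)-h(N)\le\p(t,u)\le h(P)$. However, $\p(t,u)$ is not a function of $U_1(t,u)$, even on normal terms.
\end{enumerate}
\end{theorem}

In particular, the hypothesis $k\ge2$ in Theorem~\ref{thm:exact} cannot be weakened.

\appendices

\section{Proofs of Section~\ref{sect:types}}\label{app:types}

\paragraph*{Reducing Derivations}
We spell out the usual constructions behind subject reduction and expansion \cite{AGL}. A \emph{cut} is a premise that types an answer and is the left premise of an $@$ rule (an $\m$-cut) or the right premise of an $\ES$ rule (an $\e$-cut). Each cut belongs to a typed \emph{copy} of a redex. Because of $\many$, a redex can have any number of copies, including none.

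Given $s\to s'$ and a derivation $\Phi$ of $s$, a \emph{reduct} $\Phi'$ is obtained by transforming every copy of the contracted redex.
\begin{itemize}
\item \emph{Redex $L\langle\lambda x.t\rangle u$.} The cut has type $[A]$. It is derived by a $\lambda$ rule, a unary $\many$ rule, and the $\ES$ rules of $L$. Remove the rules $\lambda$, $\many$, and $@$. Join the derivations of $t$ and $u$ by an $\ES$ rule, and apply the rules of $L$. We say that $A$ is \emph{fired}.
\item \emph{Redex $t\es x{L\langle v\rangle}$.} The cut has some type $M$. It is derived by a $\many$ rule for $v$ and the rules of $L$. The types of the axioms for $x$ in the derivation of $t$ form the multiset $M$. Replace these axioms bijectively by the premises of the $\many$ rule, respecting types. Remove that $\many$ rule and the $\ES$ rule of the redex, and apply the rules of $L$.
\end{itemize}
The result types $s'$ with the same context and type. Reading the transformations backwards shows that every derivation of $s'$ is a reduct of a derivation of $s$. So $\sem s=\sem{s'}$ for closed terms. Two facts are immediate from the description.
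\begin{itemize}
\item[(R1)] An $\m$-step removes one $\lambda$ rule and one $@$ rule per copy, and an $\e$-step removes none. All the other $\lambda$ and $@$ rules persist, with their arrows.
\item[(R2)] The multi types occurring in $\Phi$ are those occurring in $\Phi'$, together with the types of the contracted cuts. The source and target of a fired arrow occur in $\Phi'$, and so do the elements of the type of a contracted $\e$-cut.
\end{itemize}
An external $\m$-step has exactly one copy in a unitary derivation of a closed term. Indeed, Theorem~\ref{thm:known} gives $|\Phi|-|\Phi'|=2$.

\begin{lemma}[Cut-free derivations]\label{l:sub}
Let $\Phi$ be a cut-free derivation of $\Gamma\vdash s:N$.
\begin{enumerate}
\item If $s$ is not an answer, then $N$ is included in a multi type occurring in some $\Gamma(x)$.
\item Every multi type occurring in $\Phi$ is included in one occurring in $N$ or in some $\Gamma(x)$.
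\item If $s$ is closed, then $s$ is a value.
\end{enumerate}
\end{lemma}

\begin{proof}
By induction on $s$. For a variable $x$ we have $N=\Gamma(x)$. For an abstraction, the types of the bound variable and of the body in each premise occur in $N$, so the induction hypothesis suffices.

Let $s=tu$. Then $t$ is not an answer. By point 1 for $t$, both $N$ and the type of $u$ occur in the context of $t$. Let $s=t\es xu$. Then $u$ is not an answer, so the type of $x$ is included in a multi type occurring in the context of $u$. Also, $t$ is an answer exactly when $s$ is. In both cases points 1 and 2 follow from the induction hypothesis.

Finally, if an application or a substitution were closed, its function or its content would be a value by induction, and this would be a cut.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:names}]
Fix an external evaluation of $s$ to normal form, give the name $\nu_i$ to its $i$-th multiplicative step, and reduce $\Phi$ along it. We construct $\Psi$ backwards, using at each stage the names of the remaining steps. We maintain an additional invariant:
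\begin{quote}
$(\dagger)$ A multi type that occurs in $\Psi$ and has $A_i$ as an element is included in the type of the $\many$ rule just below the $\lambda$ rule labelled $\nu_i$.
\end{quote}
At the normal form there are no names. The derivation is cut-free, so Lemma~\ref{l:sub} gives all the claims.

Suppose that $\Phi_1$ reduces to $\Phi_2$, a painting of $\Psi_2$. Since $\Psi_2$ has the same tree of rules as $\Phi_2$, we can undo the same transformation on it. This gives a derivation $\Psi_1$ of which $\Phi_1$ is a painting.

\emph{Multiplicative step.} There is one copy. We label the two restored rules with the name $\nu_i$ of the step, and paint $\nu_i$ with their label in $\Phi_1$. By (R2), the only new multi type is $[A_i]$, and the source and target of $A_i$ occur in $\Psi_2$. All the claims are preserved.

\emph{Exponential step.} Point 1 is preserved by (R1) and (R2). Each copy contributes one multi type $M$. It is the sum of the types of the $\many$ rules for the substituted occurrences of $v$, whose premises are gathered under a single $\many$ rule of type $M$. So the elements of $M$ are the arrows of distinct $\lambda$ rules, and different copies involve different rules. Hence $A_i$ is an element of at most one such $M$, and at most once. If it is, then by $(\dagger)$ for $\Psi_2$ this $M$ includes every multi type of $\Psi_2$ having $A_i$ as an element. This proves point 2 and $(\dagger)$.

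By Theorem~\ref{thm:known} and point 1, exactly $|\nf(s)|\le|N|$ of the $\lambda$ and $@$ rules carry no name. Their arrows occur in $N$, so each has size at most $|N|$. This proves point 3 for $M$.
\end{proof}

\section{Proofs of Section~\ref{sect:exact}}

An element of $U_k(t,u)$ is precisely the arrow of the last rule of a shrinking derivation of $tu$. So the first claim of Theorem~\ref{thm:exact} follows from Theorem~\ref{thm:known}. Assume from now on that $tu$ has a normal form, and let $m=\m(t,u)$. The outer application can only disappear by a multiplicative step, and closed normal forms are values, so $m\ge1$.

\subsection{Sequential Time}

Choose reducts $t'$ of $t$ and $u'$ of $u$ with $\m(t'u')=m$. By (R1) and Theorem~\ref{thm:known}, exponential steps do not change $\m$. So we take $t'$ and $u'$ to be $\e$-normal.

Let $P\in U_k(t,u)=U_k(t',u')$ be unitary. Apply Lemma~\ref{l:names} to a corresponding derivation of $t'u'$, and call the arrow $\widehat P$ of the last rule of $\Psi$ a \emph{lifting} of $P$. Then $P$ is a painting of $\widehat P$, and every painting of $\widehat P$ is a unitary element of $U_k(t,u)$.

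\begin{lemma}[All steps are visible]\label{l:visible}
Every step type occurs in $[\widehat P]$, and $\widehat P=A_1$. Every $A_i$ with $i>1$ is an element of the source or target of some $A_j$ with $j<i$.
\end{lemma}

\begin{proof}
The sub-derivations of $\Psi$ for $t'$ and $u'$ have no $\e$-cuts. If one had an $\m$-cut, contracting its redex would give a smaller unitary derivation of an application of reducts. By Theorem~\ref{thm:known}, this contradicts the minimality of $m$.

So both are cut-free, and by Lemma~\ref{l:sub} every linear type occurring in $\Psi$ occurs in $[\widehat P]$. By Lemma~\ref{l:names}.1, a linear type that occurs in $\Psi$ and contains $\nu_i$ is some $A_j$ with $j\le i$. Applying this to $\widehat P$, and to the arrow just above an occurrence of $A_i$, gives the other claims.
\end{proof}

We call $\widehat P$ \emph{generic} if it is a lifting of a type whose labels are all $0$. Such a type exists by Theorem~\ref{thm:known}. Its target contains an arrow, so the hidden labels for its paintings are the non-zero ones.

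\begin{proof}[Proof of Theorem~\ref{thm:exact}.1]
Let $P=\rho(\widehat P)$ be unitary. By Lemma~\ref{l:names}.1, every hidden label in $P$ is some $\rho(i)$, so $\lab(P)\le m$. Equality holds for a generic $\widehat P$ and $\rho(i)=i$, by Lemma~\ref{l:visible}.
\end{proof}

\subsection{Parallel Time}

For a set $H$ of labels, define $h_H$ like $h$, except that it is $0$ on arrows whose label is outside $H$. So $\dep(P)=h_H(P)$ when $H$ is the set of hidden labels. Let $h_H(\Phi)$ be the maximum of $h_H$ on the types occurring in $\Phi$. A round is \emph{full} if it contracts all $\m$-redexes and ends in an $\e$-normal term.

\begin{lemma}[Rounds and heights]\label{l:rounds}
Let $\Phi$ be a derivation of a closed term $s$.
\begin{enumerate}
\item If $\Phi$ reduces to $\Phi'$ along $\to_\e^*(\Rightarrow\to_\e^*)^n$, then $h_H(\Phi)\le h_H(\Phi')+n$.
\item Let $s$ be $\e$-normal, and suppose that all $\m$-cuts of $\Phi$ and of its iterated reducts have their label in $H$. Then $h_H(\Phi)$ full rounds take $s$ to a value. This value is normal if $\Phi$ is unitary.
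\end{enumerate}
\end{lemma}

\begin{proof}
1) By (R2), exponential steps preserve $h_H$. Consider a step $\Rightarrow$. Every multi judgment has a counterpart of the same type in the reduct, except those on the way from a contracted cut up to its $\many$ rule. These have type $[A]$ with $A$ fired. The source and target of $A$ are the types of the argument and of the application. Those two judgments are not among the exceptions: the first is a right premise, and the second does not type an answer. So $h_H$ drops by at most $1$.

2) Consider a full round from an $\e$-normal term. Let $S$ be the set of elements of the sources and targets of the fired arrows. We claim that, from the end of the step $\Rightarrow$ to the end of the round, the types of all cuts have their elements in $S$.

The step $\Rightarrow$ contracts all existing cuts. So a cut of its reduct arises in one of two ways. It may be the right premise of a new $\ES$ rule, and then its type is the source of a fired arrow. Otherwise its subject has just become an answer. That subject was then $L\langle s_0\rangle$ for a contracted redex $s_0$, and its type is the target of a fired arrow.

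After an $\e$-step on a variable $x$, a cut comes either from a cut of the same type, or from a premise with subject $L\langle x\rangle$. In the second case its type is included in that of a contracted cut. This proves the claim.

After a full round only $\m$-cuts remain. By hypothesis $h_H$ is positive on their types, and by the claim its maximum over the cuts decreases at every round. So after $h_H(\Phi)$ rounds the derivation is cut-free, and the term is a value by Lemma~\ref{l:sub}. If this value is not normal, it has an external step, necessarily multiplicative. In a unitary derivation that step has a copy, which contradicts cut-freeness.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exact}.2]
Let $P\in U_k(t,u)$, and let $H$ be its set of hidden labels. Take reducts of $t$ and $u$ whose application normalizes in $\p(t,u)$ rounds, and reduce along these rounds a derivation with last arrow $P$. By Lemma~\ref{l:sub}, all linear types of the final derivation occur in the target of $P$, so $h_H$ vanishes on it. Lemma~\ref{l:rounds}.1 gives $\dep(P)\le\p(t,u)$.

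Conversely, let $\widehat P$ be generic, with derivation $\Psi$, and let $H$ be the set of names. Then $h_H(\Psi)=h_H(\widehat P)$ by Lemma~\ref{l:visible}. Exactly $|\nf(tu)|$ of the $\lambda$ and $@$ rules of $\Psi$ have label $0$. The same holds for every reduct of $\Psi$ that types $\nf(tu)$, by Theorem~\ref{thm:known} and Lemma~\ref{l:sub}. By confluence and (R1), no reduction of $\Psi$ can therefore fire an arrow labelled $0$.

So Lemma~\ref{l:rounds}.2 applies, and $\p(t,u)\le\p(t'u')\le h_H(\widehat P)$. The last number is $\dep(\rho(\widehat P))$ for the constant painting $\rho=1$.
\end{proof}

\subsection{Recovering the Labels}

The next lemma is the size dissection of \cite{AGL}, with labels added. An \emph{instance} of a type or derivation is obtained by replacing labels with labels and ground types with linear types. Instances of derivations are derivations.

\begin{lemma}[Labelled dissection]\label{l:dissection}
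Let $\Phi$ be a cut-free derivation of $\vdash s:N$. Then $N$ is an instance of a type $N'$ of $s$, built on fresh labels and ground types, that has exactly $|\Phi|$ arrows, with pairwise distinct labels.
\end{lemma}

\begin{proof}
Let $\Phi$ derive, more generally, $\Gamma\vdash s:N$. We build a derivation of $\Gamma'\vdash s:N'$ that has $\Phi$ as an instance, and whose $\lambda$ and $@$ rules have distinct fresh labels. Writing $|\Gamma'|=\sum_x|\Gamma'(x)|$, we prove two statements by induction on $s$.
\begin{itemize}
\item[(i)] If $s$ is not an answer, then $N'$ and its instantiation to $N$ can be prescribed, and $|\Gamma'|=|N'|+|\Phi|$.
\item[(ii)] In all cases we can use only fresh symbols, and get $|\Gamma'|+|N'|=|\Phi|$.
\end{itemize}
For non-answers, (ii) follows from (i) by taking for $N'$ a multiset of distinct fresh ground types. For variables, (i) is immediate. For an application, apply (ii) to the argument, obtaining a type $O'$, and then (i) to the function with $[O'\arr^\ell N']$ and $\ell$ fresh. For $t\es xu$, apply (i) or (ii) to $t$, and then (i) to $u$ with the type obtained for $x$. For an abstraction, apply (ii) to each typing of the body. In every case the size equation follows from those of the premises, and the instantiations combine because new symbols are fresh.

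When the context is empty, $|N'|=|\Phi|$. By Lemma~\ref{l:sub} the $|\Phi|$ labels of the rules all occur in $N'$, so each occurs once.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:ground}]
Either side of the equivalence implies that $tu$ normalizes. Let $c=2\m(tu)+|\nf(tu)|$. Let $(A,O)$ be a candidate, with derivations $\Phi_t$ and $\Phi_u$. Instantiation does not decrease the size of types, so Lemma~\ref{l:dissection} gives $|\Phi_t|\le|A|$ and $|\Phi_u|\le|O|$. Instances of the two derivations form a shrinking derivation of $tu$, whence
\begin{equation}\label{eq:cand}
c\le|\Phi_t|+|\Phi_u|+1\le|A|+|O|+1 .
\end{equation}

Let $P\in U_k(t,u)$ be unitary. Apply Lemma~\ref{l:dissection} to its two derivations, with disjoint fresh symbols, and erase the labels. This gives a candidate with $|A|+|O|+1=c$, which is therefore optimal. By construction, $P$ and its source arise from it as stated.

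Conversely, since $U_k(t,u)$ has a unitary element, an optimal candidate satisfies \eqref{eq:cand} with equalities. By Lemma~\ref{l:dissection}, $[A]$ is then an instance of a type $[A']$ of $t$ of the same size. So the arrows of $A$ correspond bijectively to those of $A'$, which have distinct labels. Every labelling of $A$, followed by any substitution, is thus an instance of $A'$, and gives a type of $t$. The same holds for $O$ and $u$.
\end{proof}

\section{Proofs of Section~\ref{sect:finite}}

\subsection{The Bounds from the Weight}

Let $m=\m(t,u)$ and let $P=\rho(\widehat P)$ be unitary. Incomparable multi types of $[P]$ come from incomparable multi types of $[\widehat P]$, and their hidden elements come from step types. By Lemma~\ref{l:names}.2 no step type is counted twice, so $W\le m$.

From now on $\widehat P$ is generic. If $k>m$, paint it by $\rho(i)=i$. The maximal multi types occurring in the result are pairwise incomparable, and every painted step type is an element of one of them. So $W=m$ in this case.

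It remains to bound $m$ from above. The constant painting $1$ shows that $W\ge1$. Put
\[
b=\lfloor\log_2W\rfloor+1,\qquad Q=2k\bigl(\lfloor W^{1/k}\rfloor+1\bigr),
\]
so that $2^b>W$ and $Q^k>W$.

\paragraph*{Nodes and Blocks}
The \emph{nodes} are $1,\dots,m$, and the \emph{level} of $i$ is $h(A_i)$. A \emph{block} is a non-empty set of the form $\{i\mid A_i\text{ is an element of }M\}$, where $M$ occurs in $[\widehat P]$. For each block we fix one such $M$, its \emph{carrier}. By Lemma~\ref{l:names}.2, any two blocks are disjoint or nested.

The at most two \emph{child blocks} of $i$ are those of the source and target of $A_i$. Their nodes have lower levels than $i$. We write $\dn X$ for the closure of a set $X$ of nodes under child blocks. By Lemma~\ref{l:visible}, $\{1\}$ is a block and $\dn\{1\}$ contains all nodes. The definition of $W$ gives:
\begin{quote}
$(*)$ If a painting makes the carriers of some blocks pairwise incomparable, then these blocks contain altogether at most $W$ nodes with a non-zero label.
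\end{quote}
In particular, every block has at most $W$ nodes. A node is \emph{crowded} if it lies in a block with at least $Q$ nodes.

\begin{lemma}[Large blocks]\label{l:large}
There are at most $8kbW$ crowded nodes.
\end{lemma}

\begin{proof}
Let $q=2^jQ\le W$ and $a=\lfloor q/2k\rfloor$. Then $a\ge q/4k$ and $a^k>W$. Take $r\le a^{k-1}$ distinct maximal blocks $B_1,\dots,B_r$ with sizes in $[q,2q)$, listed by non-decreasing cardinality of their carriers. They are disjoint. Choose vectors $w_1>\dots>w_r$ in $\{a,\dots,2a-1\}^{k-1}$, for the lexicographic order. For $1\le\ell<k$, paint $w_i(\ell)$ nodes of $B_i$ with $\ell$, and paint all other nodes with $0$. There are enough nodes, since $2a(k-1)\le q$.

For $i<i'$, some non-zero label is more frequent in $B_i$ than in $B_{i'}$. So the first painted carrier is not included in the second. The second is different from the first and has at least as many elements, so it is not included in the first either. By $(*)$, $ra\le W$.

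This excludes $r=a^{k-1}$. Hence we may take for $B_1,\dots,B_r$ all maximal blocks with sizes in $[q,2q)$, and they contain at most $2qW/a\le8kW$ nodes. There are at most $b$ values of $q$, and every crowded node lies in a maximal block of size at least $Q$.
\end{proof}

\begin{lemma}[Many paintings]\label{l:many}
Let $C$ be a set of nodes and $F\subseteq R\subseteq\dn C$. Suppose that $F$ contains no crowded node and no node of $C$, that every node of $R\setminus C$ lies in a child block of a node of $R$, and that
\[
|R|>(|R\setminus F|+2bQ)(2b+1)^{k-1}.
\]
Fix the labels of the nodes outside $F$. Then the paintings of $F$ give more than $W$ distinct values to the multi type $T=[A_i]_{i\in C}$.
\end{lemma}

\begin{proof}
Assume that there are at most $W$ values. We only use the labels $0$ and $1$ on $F$.

\emph{Few levels.} Let $n_l$ be the number of nodes of $F$ at level $l$. Count the occurrences in $\rho(T)$ of arrows with height $l$ and label $1$. This count depends only on the painting of level $l$, and it increases whenever a node of $F$ at that level is switched from $0$ to $1$. Hence $\prod_l(n_l+1)\le W$. So fewer than $b$ levels have $n_l\ge1$, and fewer than $k$ levels have $n_l\ge Q$.

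\emph{Few wide blocks.} Among the child blocks of nodes of $\dn C$, consider the maximal ones. They are disjoint. Call one of them \emph{wide} if it has at least $b$ nodes in $F$, and suppose that there are $b$ wide blocks $S_1,\dots,S_b$.

Let $c_j$ be the number of nodes of $S_j$ painted $1$. If at least one node of $S_j\cap F$ is to be painted $1$, we still have at least $b$ choices for $c_j$. So we can paint $F$ in such a way that $c_1,\dots,c_b$ are distinct and each $S_j\cap F$ has a node $i_j$ painted $1$.

The value $\rho(T)$ determines a vector $\mu$, where $\mu(c)$ counts the occurrences in $\rho(T)$ of sources and targets with exactly $c$ elements labelled $1$. Switching $i_j$ to $0$ affects only the sources and targets whose block contains $i_j$, and these blocks are included in $S_j$. So it changes $\mu$ by a vector $\Delta_j$ that does not depend on the other switches. We have $\Delta_j(c)=0$ for $c>c_j$, and $\Delta_j(c_j)<0$. As the $c_j$ are distinct, the $\Delta_j$ are linearly independent. The $2^b$ sets of switches thus give $2^b>W$ values of $\rho(T)$, a contradiction.

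So there are fewer than $b$ wide blocks. Each has fewer than $Q$ nodes, because it contains a node that is not crowded.

\emph{Counting.} Start from the set made of $R\setminus F$, the nodes of $F$ in wide blocks, and the nodes of $F$ at levels with $n_l<Q$. It has at most $|R\setminus F|+2bQ$ elements. The other nodes of $R$ lie at no more than $k-1$ levels. Add them level by level, from the highest.

A node being added lies in a child block of a node of $R$ of higher level, which is already present. That block is not included in a wide one, so it has fewer than $b$ nodes in $F$. Each stage therefore multiplies the size of the set by at most $2b+1$. This contradicts the hypothesis on $|R|$.
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{thm:upper}]
Let $D=14bQ(2b+1)^{k-1}$.

\emph{Selecting blocks.} Initially no node is \emph{covered}. As long as some block $B$ has at least $D$ uncovered nodes in $\dn B$, select such a block whose highest level is as low as possible. Let $R_B$ be the set of uncovered nodes of $\dn B$, and cover them.

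The covered set is always closed under $\dn$. So a node of $R_B$ lies in $B\cap R_B$, or in $\dn B'$ for a child block $B'$ of a node of $B\cap R_B$. By the choice of $B$, each such $\dn B'$ has fewer than $D$ uncovered nodes. Hence $|R_B|\le2D|B\cap R_B|$.

At the end fewer than $D$ nodes are uncovered, since $\dn\{1\}$ contains all nodes. The sets $R_B$ are disjoint, so the union $S$ of the selected blocks satisfies
\begin{equation}\label{eq:S}
m\le D+2D|S| .
\end{equation}

\emph{Bounding $S$.} Fix a power of two $q$ with $q<Q$ and $q\le W$. Let $B_1,\dots,B_r$ be the blocks that are maximal among the selected ones and have sizes in $[q,2q)$, in the order of their selection. They are disjoint. Each $B_i$ is the union of two subsets of size $q$. So it has a subset $C_i$ of size $q$ such that $R_i=R_{B_i}\cap\dn C_i$ has at least $D/2$ nodes.

Let $Y$ consist of the nodes of $B_1,\dots,B_r$ and the crowded nodes. By Lemma~\ref{l:large}, $|Y|\le2qr+8kbW$. Call $i$ \emph{good} if $|R_i\cap Y|\le4bQ$. The $R_i$ are disjoint, so at most $r/2+2kW/q$ indices are not good.

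For good $i$, Lemma~\ref{l:many} applies to $C_i$, $R_i$, and $F_i=R_i\setminus Y$. Its size hypothesis holds by the choice of $D$. Its hypothesis on $R_i\setminus C_i$ holds because a node is uncovered whenever one of its child blocks contains an uncovered node.

Suppose that more than $W/q$ indices are good, and take the first $g=\lfloor W/q\rfloor+1\le W+1$ of them. Paint the nodes of all the $C_i$ with $1$, and the other nodes with $0$. Then go through the $g$ indices in order. By Lemma~\ref{l:many}, we can repaint $F_i$ so that the painted multi type $[A_j]_{j\in C_i}$ differs from the earlier ones. This does not alter the earlier ones, because $F_i$ is disjoint from $\dn B_{i'}$ for $i'<i$. Nor does it alter the labels of the nodes of $Y$.

In the painted carrier of $B_i$, the elements with a non-zero label are exactly those coming from $C_i$. These $g$ multisets are distinct and all have $q$ elements, so the $g$ carriers are pairwise incomparable. By $(*)$, $gq\le W$, which is false.

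Therefore $r\le W/q+r/2+2kW/q$, and $B_1,\dots,B_r$ contain at most $2qr\le(8k+4)W$ nodes. Every node of $S$ is crowded or is counted in this way for one of at most $b$ values of $q$. So $|S|\le(16k+4)bW$. By \eqref{eq:S}, $m=O(b^{k+1}QW)$, with a constant that depends only on $k$.
\end{proof}

\subsection{Optimality of the Exponent}

Note that $\sem\Id$ consists of the multi types whose elements all have the form $O\arr^\ell O$.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $q\ge1$, and let $c=(c_1,\dots,c_g)$ be a list of positive integers with sum $a$. Let $t_c=\lambda x.(\Id\,E_1\cdots E_g)$, where $E_j$ is the list of substitutions
\[
\es{z_1}{f\Id}\cdots\es{z_q}{f\Id}\,\es f{x(x(\cdots(x\Id)\cdots))},
\]
with $c_j$ occurrences of $x$ and with fresh variables $f,z_1,\dots,z_q$. This term is closed and normal.

\emph{Composable types.} Consider a derivation of $\vdash t_c:[M\arr^\ell N]$ with $M\in\sem\Id$. Then $N\in\sem\Id$. In $E_j$ the variables $z_i$ have type $\zero$, so $f$ has a type $F_j$ made of $q$ arrows with target $\zero$. Each occurrence of $x$ is typed by an element of $M$, whose source equals its target. So the $c_j$ occurrences are typed by arrows from $F_j$ to $F_j$, and the innermost $\Id$ has type $F_j$. This forces the elements of $F_j$ to have source $\zero$.

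Conversely, all choices of this form give derivations. So $U_k(t_c,\Id)$ consists of the arrows $M\arr^\ell N$ such that $N\in\sem\Id$ is right and $M$ has, for each $j$, a group of $c_j$ arbitrarily labelled arrows from $F_j$ to $F_j$. Each $F_j$ is chosen freely among the $T=\binom{q+k-1}{k-1}$ multi types made of $q$ labelled arrows from $\zero$ to $\zero$. Hence $U_k(t_c,\Id)$ depends only on which vectors of sums can be obtained by putting $c_1,\dots,c_g$ into $T$ bins.

\emph{Cost.} For $N=[[\G]\arr^0[\G]]$, the derivations of $t_c$ and $\Id$ have sizes $2+a+2qg$ and $a$. The normal form is a value of size at most $|N|=1$. By Theorem~\ref{thm:known}, $\m(t_c\Id)=a+qg+1$.

\emph{Two lists.} Let $d\ge1$, $q=\lceil2^d/d\rceil$, and $a=T(2^d-1)$. Let $c$ consist of $a$ ones, and $c'$ of $T$ copies of each of $1,2,\dots,2^{d-1}$. The list $c$ realizes every vector of $T$ natural numbers with sum $a$, and so does $c'$. To see this, regard the vector as a list of capacities and insert the items of $c'$ in decreasing order. When an item $2^i$ is inserted, the total free capacity is at least $2^i+T(2^i-1)$, so some bin has room for it. In the end all bins are full.

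Thus $t=t_c$ and $t'=t_{c'}$ have the same composable types with $\Id$. As $d$ grows, $n=\m(t'\Id)=a+qTd+1=\Theta(a)$. Also $a=\Theta(q^kd)$ and $d=\Theta(\log a)$, so $q=\Theta((n/\log n)^{1/k})$. Since $\m(t\Id)\ge qa$, the theorem follows.
\end{proof}

\section{Proofs of Section~\ref{sect:plain}}

\begin{proof}[Proof of Theorem~\ref{thm:three}]
1) Let $\widehat P$ be a lifting of $P$ and $m=\m(t,u)$. By Lemma~\ref{l:visible}, $m\le|P|=|A_1|$. Put $a_i=|N|^2+\sum_{j>i}|A_j|$. By Lemma~\ref{l:names}, the source and the target of $A_i$ each have size at most $a_i$. So $|A_i|\le2a_i+1$, and $2a_{i-1}+1\le3(2a_i+1)$. Therefore
\[
|P|\le2a_1+1\le3^{m-1}(2|N|^2+1)\le3^m|N|^2 .
\]

2) Define
\[
t_n=\lambda x_0.\bigl(\Id\es{x_n}{x_{n-1}x_{n-1}}\cdots\es{x_1}{x_0x_0}\bigr),\qquad u_n=\lambda y.\eta_n(y),
\]
where $\eta_0(y)=y$ and $\eta_{d+1}(y)=\lambda z.\bigl(\eta_d(w)\es w{y\,\eta_d(z)}\bigr)$. These terms are closed and normal.

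In a derivation of $\vdash t_n:[M_0\arr N]$, let $M_j$ be the type of $x_j$. Then $N\in\sem\Id$, $M_n=\zero$, and $M_{j-1}=[O_j\arr M_j]\uplus O_j$ for some $O_j$. If $M_{j-1}\in\sem\Id$, then $O_j=M_j$ and $M_j\in\sem\Id$. So exactly one source $M_0$ belongs to $\sem\Id$, namely the one given by $M_{j-1}=[M_j\arr M_j]\uplus M_j$. It is $[M_j\arr M_j]_{1\le j\le n}$. It contains no ground type, and it has height $n$ and size $(3^n-1)/2$.

By induction on $d$ we have two facts.
\begin{itemize}
\item If $\Gamma\vdash\eta_d(y):M$, then $\Gamma$ is $y:M$.
\item If $M$ contains no ground type and $h(M)\le d$, then $y:M\vdash\eta_d(y):M$ has a derivation of size $2|M|$.
\end{itemize}
Indeed, for each element $O\arr O'$ of a type of $\eta_{d+1}(y)$, the induction hypothesis gives $\eta_d(z)$ the type $O$ and $w$ the type $O'$. So $y$ is used at type $[O\arr O']$. In the second fact, this element costs $2+2|O|+2|O'|$ rules.

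Hence $\sem{u_n}\subseteq\sem\Id$, and $\vdash u_n:M_0$ has a derivation of size $\sum_j(1+2|M_j|)=|M_0|$. It follows that $U_1(t_n,u_n)=U_1(t_n,\Id)$.

Take $N=[[\G]\arr[\G]]$ and $P=M_0\arr N$, so that $|P|=(3^n+3)/2$ and both normal forms have size $1$. The derivation of $t_n$ has size $n+2$, and that of $\vdash\Id:M_0$ has size $n$. Theorem~\ref{thm:known} gives
\[
2\m(t_n\Id)+1=2n+3,\qquad2\m(t_nu_n)+1=n+3+|M_0| ,
\]
which are the stated values.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:height}]
We use Lemma~\ref{l:rounds} with $H$ the set of all labels, so that $h_H=h$.

Let $P=M\arr N$ with $[P]\in\sem t$ and $M\in\sem u$. Among the $\e$-normal reducts of $t$ and $u$, choose two whose derivations at these types have the least total size. By (R1) these derivations are cut-free, since otherwise we could contract an $\m$-cut and $\e$-normalize again. By Lemma~\ref{l:sub}, their application $\Phi$ has $h(\Phi)=h(P)$. Lemma~\ref{l:rounds}.2 gives $\pw(t,u)\le h(P)$, and also $\p(t,u)\le h(P)$ if $P$ is unitary.

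Suppose that an application of reducts reaches a value in $n$ rounds. Give the value the type $\zero$ by a $\many$ rule without premises, and expand this derivation backwards. By Lemma~\ref{l:rounds}.1, the arrow of its last rule has height at most $n$. This proves point 1.

Now let $P\in U_1(t,u)$ have target $N$. Take reducts whose application normalizes in $\p(t,u)$ rounds, and reduce along these rounds a derivation with last arrow $P$. The final derivation has height $h(N)$ by Lemma~\ref{l:sub}. So $h(P)\le h(N)+\p(t,u)$ by Lemma~\ref{l:rounds}.1.

Finally, let $\mathsf J=\lambda x.\lambda z.xz$. Its linear types are the arrows $M\arr M$ such that all elements of $M$ are arrows. Every $M\in\sem\Id$ has this property, so $U_1(\mathsf J,\Id)=U_1(\Id,\Id)$. We have $\p(\Id\Id)=1$. The only redex of $\mathsf J\Id$ is the outer one, and a full round yields $\lambda z.\Id z$, so $\p(\mathsf J\Id)=2$.
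\end{proof}

\end{document}
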